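\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\MF}{\on{MF}}
\newcommand{\Ku}{\on{Ku}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\sHom}{R\mathcal{H}\mathit{om}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\OGr}{\on{OGr}}
\newcommand{\GL}{\on{GL}}
\newcommand{\cl}{\mathcal{C}l}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
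\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{Kuznetsov components and Lefschetz decompositions of relative Fano schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Under a rank hypothesis, Shah embedded the Clifford component of a quadric fibration $\cQ\to S$ in the derived category of $\OGr(k,\cQ)$. We extend this theorem to all flat families of complete intersections, of any multidegree and with any singularities: the Kuznetsov component embeds in the derived category of the relative Fano scheme of $(k-1)$-planes whenever the general such Fano scheme is nonempty and of positive index.

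For every $k$ we place this embedding in a rectangular Lefschetz sequence of maximal length. For lines on quadrics we compute the residual category of Shah's decomposition, and show that its conjectured description holds exactly when all fibers have corank at most one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\cE$ be a vector bundle of rank $n$ on a smooth complex variety $S$, and let $\cQ\subset\bbP(\cE)$ be a flat quadric fibration. Kuznetsov \cite{Ku08} identified the nontrivial part of $\Db(\cQ)$ with the category $\Db(S,\cl_0)$ of modules over the even Clifford algebra. Shah \cite[Theorem 1.1]{Sh} recently proved that this category also embeds in $\Db(\OGr(k,\cQ))$, provided that $2\le k\le n/2$ and all fibers have rank at least $2k-1$. For $k=2$, \cite[Theorem 1.2]{Sh} arranges $n-3$ twists of the embedding, together with tautological bundles, into a semiorthogonal sequence. That paper leaves the analogue for $k>2$ open, and ends with a conjecture about the residual category.

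The functor in \cite{Sh} is induced by the incidence correspondence, so it makes sense for equations of any degree. We therefore consider a flat family $X\subset\bbP(\cE)$ of complete intersections of multidegree $(d_1,\dots,d_c)$, with all $d_r\ge2$. Fix $k\geq 2$ and put
\[
d=\sum_r d_r,\qquad e=\sum_r\binom{d_r+k-1}{k},\qquad m=n-e .
\]
For $d<n$, the \emph{Kuznetsov component} is defined by
\[
\Db(X)=\langle \Ku(X),\Db(S),\Db(S)(1),\dots,\Db(S)(n-d-1)\rangle .
\]
Let $\tau:F\to S$ be the relative Fano scheme, that is, the derived zero locus in $\Gr(k,\cE)$ of the equations of $X$ restricted to the tautological bundle $\cU$. It is an ordinary scheme whenever it has the expected dimension, as it does under Shah's hypothesis. Its fibers have canonical bundle $\cO(-m)$, where $\cO(1)=\det\cU^\vee$. We write
\[
X\xleftarrow{\ f\ }\bbP_F(\cU)\xrightarrow{\ g\ }F
\]
for the incidence correspondence and $L\subset\cU$ for the tautological line.

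\begin{theorem}\label{thm:embed}
Suppose that $m\ge1$. If $X$ is a quadric fibration, suppose also that $n\ge2k$. Then $\Phi=g_*f^*:\Ku(X)\to\Db(F)$ is fully faithful. Its image $\cK$ is admissible, and $\cK(1),\dots,\cK(m)$ is an $S$-linear semiorthogonal sequence.
\end{theorem}

For quadrics, $\Phi\otimes\cO(1)$ is Shah's functor \cite[Section 3]{Sh}. The theorem also applies, for example, to planes on cubics for $n\ge11$ and to planes on quartics for $n\ge21$.

The numerical conditions are optimal in the following sense. Let $S$ be a point and let $F$ be smooth and connected. If $m\le0$, then $\omega_F$ is globally generated, so $\Db(F)$ has no nontrivial semiorthogonal decomposition at all \cite{KO}. If $m\ge1$, Serre duality forbids an $(m+1)$st twist. Finally, a smooth quadric with $n<2k$ has $F=\varnothing$.

The twists of $\cK$ belong to a much longer sequence, whose description needs some notation. Let $B\subset\bbZ^k_{\ge0}$ be the multiset obtained by listing, for each $r$, the exponents of the monomials of degree $d_r$ in $k$ variables. For $i+j\le k$ put
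\begin{align*}
\gamma_\theta(i,j)&=\sum_{\beta\in B}\min\bigl(\theta(\beta_1+\dots+\beta_i),\ (1-\theta)(\beta_{i+1}+\dots+\beta_{i+j})\bigr),\\
\eta(i,j)&=\max_{0\le\theta\le1}\bigl(m\min(\theta i,(1-\theta)j)+\gamma_\theta(i,j)\bigr).
\end{align*}
For $x\in\bbR^l$, let $\bar x$ be the mean of its entries, and let $\sigma_i(x)$ be the sum of its $i$ largest entries minus $i\bar x$. Define
\[
\Lambda_l=\bigl\{\lambda\in\bbZ^l\text{ dominant}\ :\ 2\sigma_i(\lambda)<\eta(i,l-i)-i(l-i)\text{ for }0<i<l\bigr\}.
\]
For $\mu\in\bbZ^{k-1}$ set $w_\mu=\lceil\bar\mu-k/2\rceil$.

\begin{theorem}\label{thm:lef}
Suppose that $m\ge1$. For $\lambda\in\Lambda_k$ and $\mu\in\Lambda_{k-1}$, the functors
\begin{align*}
\Db(S)&\to\Db(F),& A&\mapsto\tau^*A\otimes\bbS^\lambda\cU^\vee,\\
\Phi_\mu:\Ku(X)(w_\mu)&\to\Db(F),& A&\mapsto g_*\bigl(f^*A\otimes\bbS^\mu(\cU/L)^\vee\bigr)
\end{align*}
are fully faithful, with admissible images $\cT_\lambda$ and $\cK_\mu$. Assign to these the slopes $\bar\lambda$ and $\bar\mu-\frac12$. Those of slope in $[0,m)$ form a semiorthogonal sequence when listed by increasing slope, with the $\cK_\mu$ first in case of a tie. Thus, if $\cA$ is generated by those of slope in $[0,1)$, there is an $S$-linear semiorthogonal decomposition
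\[
\Db(F)=\langle\cR,\cA,\cA(1),\dots,\cA(m-1)\rangle,
\]
where $\cR$ denotes the right orthogonal to the other components.
\end{theorem}

For fixed $k$ and multidegree, the sequence has about $n^k/k!$ copies of $\Db(S)$ and $n^{k-1}/(k-1)!$ copies of $\Ku(X)$. For a smooth quadric it accounts for all but a fraction $O(1/n)$ of the rank of $K_0(\OGr(k,n))$; see Proposition \ref{prop:count}. We do not determine $\cR$ in general, nor do we claim that $\cA$ is always maximal.

For lines on quadrics we obtain a complete answer. Here $m=n-3$. With $h=\lfloor n/2\rfloor$, the sequence of \cite[Theorem 1.2]{Sh} is the concatenation of the blocks
\begin{equation}\label{eq:shah}
\cT_{(t,t)},\ \cT_{(t+1,t)},\ \dots,\ \cT_{(t+r_t,t)},\ \cK(t+1)\qquad(0\le t<m),
\end{equation}
where $r_t=h-2$ if $n$ is odd or $1\le t\le h-2$, and $r_t=h-3$ otherwise. Its right orthogonal is denoted $\cR_{\rm even}$ or $\cR_{\rm odd}$ according to the parity of $n$. Conjecture 8.5 of \cite{Sh} predicts that $\cR_{\rm even}\simeq\Db(S,\cZ(\cl_0))$, where $\cZ(\cl_0)=\cO_S\oplus(\det\cE\otimes\cL^{h})$ is the algebra of the discriminant double cover and $\cL^\vee$ is the line bundle in which the quadratic form $Q$ takes values. This is expected there for simple degenerations, and suggested for all fibrations of rank at least $3$.

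Let $\Delta\subset S$ be the zero locus of $\det Q$. Let $\Gamma\subset\bbP(\cE)$ be the relative singular locus of $\cQ$, that is, the zero locus of $v\mapsto Q(v,-)$. Both are taken in the derived sense.

\begin{theorem}\label{thm:res}
Let $\cQ\to S$ be any flat quadric fibration, with $n\ge4$ and $k=2$. Then \eqref{eq:shah} is a semiorthogonal sequence of admissible subcategories, and the following hold.
\begin{enumerate}[(a)]
\item $\cR_{\rm odd}$ is the equivariant category for an action of $\bbZ/2$ on $\Db(\Gamma)$, and $\cR_{\rm even}$ is the equivariant category for an action of $\bbZ/2$ on a category of the form $\langle\Db(\Gamma),\Db(S)\rangle$.
\item If $n$ is odd and all fibers have corank at most $1$, then $\cR_{\rm odd}\simeq\Db(\widetilde\Delta)$ for an \'etale double cover $\widetilde\Delta\to\Delta$.
\item If $n$ is even, there is an $S$-linear equivalence $\cR_{\rm even}\simeq\Db(S,\cZ(\cl_0))$ if and only if all fibers have corank at most $1$.
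\end{enumerate}
\end{theorem}

So the conjecture is true for simple degenerations, and its stronger form is false for every even $n\ge6$. For a pencil with smooth base locus, $\cR_{\rm even}$ is the derived category of the associated hyperelliptic curve, and $\cR_{\rm odd}$ is generated by $2n$ mutually orthogonal exceptional objects. This confirms both predictions for pencils in \cite[Section 8]{Sh}.

Besides \cite{Sh}, the closest precedent for Theorem \ref{thm:embed} concerns a smooth intersection of two quadrics with $m=2$. There $F$ is a moduli space of rank two bundles on a hyperelliptic curve, and copies of the derived category of the curve were found in \cite{FK,BM}. Lines on cubics are studied in \cite{BFR,KS}; the second paper also uses matrix factorizations. The sequence in Theorem \ref{thm:lef} is analogous to Fonarev's collections on Grassmannians \cite{Fo}. For $n=4$ and generic families, the ``if'' part of Theorem \ref{thm:res}(c) is due to Kuznetsov \cite{Ku14}.

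Our method is to pass by Koszul duality to a vector bundle over the Grassmannian which does not depend on the equations of $X$. On this bundle we bound the weights of local cohomology, in the manner of \cite{Se,HL,SVdB}. The functors $\Phi_\mu$ are a form of parabolic induction, as in \cite{BPT}, although our representations are not quasi-symmetric. We reach the whole range $m\ge1$ by using cocharacters with entries of both signs, chosen separately on two strata. In Theorem \ref{thm:res} we identify the residual category with a category of $\mathrm O(2)$-equivariant matrix factorizations of the kind Rennemo \cite{Re} introduced for the homological projective dual of $\Sym^2\bbP(V)$. The two double covers, and the idea of detecting them with one generating object, already occur in that work for general linear systems of small dimension. Finally, \cite{Sh} reports independent work of Varshney on pencils, which we have not seen.

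\subsection*{Outline of the paper}
Section \ref{sec:back} recalls matrix factorizations and Koszul duality. Section \ref{sec:constr} describes the Koszul duals of our functors, and Section \ref{sec:weights} computes the morphisms between their images. Theorems \ref{thm:embed} and \ref{thm:lef} follow in Section \ref{sec:proof}. Section \ref{sec:res} proves Theorem \ref{thm:res}.

\section*{Conventions}
The ground field is $\bbC$. Functors and zero loci are derived, and categories are dg enhanced and idempotent complete. The equations of $X$ are sections of $\Sym^{d_r}\cE^\vee\otimes\cL_r^\vee$ for line bundles $\cL_r$ on $S$, and we assume $m\geq1$ throughout. Weights of $\GL(U)$ are normalized so that $U^\vee$ has weights $\epsilon_1,\dots,\epsilon_k$, the standard basis vectors, and $\bbS^\lambda U^\vee$ has highest weight $\lambda$. We put $\rho_l=\frac12(l-1,l-3,\dots,1-l)$. The sum of the entries of a vector $x$ is $|x|$, and $a_\pm=\max(\pm a,0)$ for $a\in\bbR$.

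\section{Background}\label{sec:back}

\subsection{Matrix factorizations}
Let $\bbA\to S$ be the total space of $\bigoplus_r\Sym^{d_r}\cE\otimes\cL_r$, with $\Gm$ scaling the fibers, and put $\fB=[\bbA/\Gm]$. Pairing with the equations of $X$ gives a section $W$ of the weight one line bundle $\chi$ on $\fB$. The word \emph{linear} will mean linear over $\on{Perf}(\fB)$. The subcategory \emph{generated} by some objects is the smallest thick linear subcategory containing them. For a smooth $Y$ with an equivariant map to $\bbA$, we write $\sD(Y)=\Db([Y/\Gm])$. We regard $S$ as the zero section of $\bbA$, and omit twists by $\chi$ and $\cL_r$ when they play no role.

Let $\cO_W=[\chi^{-1}\xrightarrow{W}\cO]$ be the Koszul algebra. For a linear category $\cC$, define $\MF(\cC)$ to be the idempotent completion of the quotient of the category of $\cO_W$-modules in $\cC$ by the free modules $\cO_W\otimes A$. Thus $\MF(Y):=\MF(\sD(Y))$ is the singularity category of $[W^{-1}(0)/\Gm]$. The next lemma is standard.

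\begin{lemma}\label{lem:mf}
The construction $\MF$ is functorial for linear functors. It preserves adjunctions, full faithfulness, semiorthogonality and semiorthogonal decompositions. In $\MF(\cC)$, tensoring by $\chi$ is the shift $[2]$.
\end{lemma}
\begin{proof}
Linear functors and their natural transformations act on modules, and linear functors preserve free modules. This takes care of functoriality, adjunctions and the projection triangles of a decomposition. For a module $A$ there is a natural triangle $\cO_W\otimes A\to A\to A\otimes\chi^{-1}[2]$, whose second arrow vanishes when $A$ is free. Hence
\[
\Hom_{\MF}(A,A')=\varinjlim_b\Hom_{\cO_W}(A,A'\otimes\chi^{-b}[2b]).
\]
By the bar resolution, the terms on the right are computed from morphisms in $\cC$ between twists of $A$ and $A'$. The remaining claims follow.
\end{proof}

\subsection{Koszul duality}
Let $Y$ be the total space of a vector bundle $\cN$ on a smooth $S$-variety $T$, with a fiberwise linear map to $\bbA$. Then $W$ defines a section of $\cN^\vee$. Let $Z\subset T$ be its zero locus, and consider the projection $\pi:Y|_Z\to Z$ and the inclusion $\iota:Y|_Z\to W^{-1}(0)$.

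\begin{theorem}[{\cite{Is,Hi}; \cite[Section 2.3]{To} for arbitrary sections}]\label{thm:koszul}
The functor $\kappa(A)=\iota_*\pi^*A\otimes\det\cN^\vee$ is an equivalence $\Db(Z)\simeq\MF(Y)$. The same holds equivariantly for a reductive group.
\end{theorem}

By base change and the projection formula, $\kappa$ commutes with tensoring by vector bundles on $T$, and with pullback and pushforward along smooth projective maps $T'\to T$.

Now let $\cN'\subset\cN$ be a subbundle, giving $j:Y'\hookrightarrow Y$ and $i:Z\hookrightarrow Z'$. Base change gives $j^*\iota_*\pi^*\simeq\iota'_*\pi'^*i_*$. The functor $j^!$ differs from $j^*$ by $\det(\cN/\cN')$, a power of $\chi$ and a shift, so $j^!\kappa\simeq\kappa'i_*$ up to shift. Taking left adjoints, we find
\begin{equation}\label{eq:sub}
\kappa\, i^*\simeq j_*\kappa'\quad\text{up to shift}.
\end{equation}
In particular, for $\cN'=0$, restriction from $T$ to $Z$ corresponds to pushforward along the zero section.

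\section{Construction of the Koszul dual functors}\label{sec:constr}

Write $N(U)=\bigoplus_r\Sym^{d_r}U\otimes\cL_r$. Let $Y$ be the total space of $N(\cU)$ over $\Gr(k,\cE)$. Let $Y_1$ and $\widetilde Y$ be the total spaces of $N(L)$ over $\bbP(\cE)$ and over the flag bundle $\{L\subset\cU\}$ respectively. There are projective maps $\tilde f:\widetilde Y\to Y_1$ and $\tilde g:\widetilde Y\to Y$, and we define
\[
\Psi_\mu:\sD(Y_1)\to\sD(Y),\qquad A\mapsto\tilde g_*\bigl(\tilde f^*A\otimes\bbS^\mu(\cU/L)^\vee\bigr).
\]
This functor is linear and has both adjoints. Theorem \ref{thm:koszul} gives $\MF(Y_1)\simeq\Db(X)$ and $\MF(Y)\simeq\Db(F)$. By \eqref{eq:sub}, applied to $N(L)\subset N(\cU)$, the functor $\MF(\Psi_\mu)$ is $\Phi_\mu$ up to shift.

We write $\cO_0$ for the structure sheaf of the zero section, and set
\[
T_\lambda=\cO_0\otimes\bbS^\lambda\cU^\vee,\qquad E_{a,\mu}=\Psi_\mu(\cO(a)).
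\]
The functor $-\otimes T_\lambda:\sD(S)\to\sD(Y)$ is also linear and has both adjoints. On $\MF(S)\simeq\Db(S)$ it induces $\tau^*(-)\otimes\bbS^\lambda\cU^\vee$ up to shift.

The following description of the Kuznetsov component goes back to \cite{Or,Se}.

\begin{lemma}\label{lem:window}
The subcategory $\cG_w\subset\sD(Y_1)$ generated by the $\cO(a)$ with $w\le a<w+d$ is admissible, and $\MF(\cG_w)=\Ku(X)(w)$.
\end{lemma}
\begin{proof}
Note that $d\le e<n$. The Koszul resolution of $\cO_0(b)$ involves only $\cO(b),\dots,\cO(b+d)$, and the two extreme twists occur once each. Beilinson's theorem and the acyclicity of $\cO(-1),\dots,\cO(1-n)$ on $\bbP^{n-1}$ therefore give
\[
\sD(Y_1)=\langle\cG_w,\cO_0(w),\dots,\cO_0(w+n-d-1)\rangle=\langle\cO_0(w-n+d),\dots,\cO_0(w-1),\cG_w\rangle .
\]
Now apply $\MF$ and \eqref{eq:sub}.
\end{proof}

Orthogonality and full faithfulness for the objects above can be checked locally on $S$, after forgetting the $\Gm$-action. The equations of $X$ have disappeared, so by flat base change we may take $S$ to be a point. We do so until the end of Section \ref{sec:weights}, and write $V=\cE$.

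Fix a $k$-dimensional vector space $U$, and put $G=\GL(U)$ and $N=N(U)$. The weights of $N^\vee$ form the multiset $B$, and their sum is $(e,\dots,e)$. The objects $T_\lambda$ and $E_{a,\mu}$ are pulled back along the flat map $Y\to[N/G]$ from equivariant complexes on $N$, which we denote by the same symbols. Namely, $T_\lambda$ is supported at the origin, and $E_{a,\mu}$ is the pushforward of $L^{-a}\otimes\bbS^\mu(U/L)^\vee$ along
\[
\tilde g:\widetilde N=\{(L,p):L\in\bbP(U),\ p\in N(L)\}\to N .
\]
This map is a closed embedding over $N\setminus0$.

A \emph{standard object} is either a $T_\lambda$ with $\lambda\in\Lambda_k$, or an $E_{a,\mu}$ with $\mu\in\Lambda_{k-1}$ and $w_\mu\le a<w_\mu+d$. Its \emph{position} is, respectively,
\[
x=\lambda+\rho_k\qquad\text{or}\qquad x=(\bar\mu-k/2,\mu)+\rho_k .
\]
In both cases $\bar x$ is the slope used in Theorem \ref{thm:lef}. In the second case $x=(\bar x,x')$, where $x'=\mu+\rho_{k-1}-(\frac12,\dots,\frac12)$ also has mean $\bar x$.

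Call $x\in\bbR^l$ \emph{balanced} if $2\sigma_i(x)<\eta(i,l-i)$ for $0<i<l$.

\begin{lemma}\label{lem:fiber}
Let $A$ be a standard object with position $x$.
\begin{enumerate}[(a)]
\item The vector $x$ is balanced, and so is $x'$ if $A=E_{a,\mu}$.
\item If $\bbS^\alpha U^\vee$ occurs in the derived fiber $A|_0$, then $\alpha+\rho_k$ is the sum of a permutation of $x$ and a point of $\sum_{\beta\in B}[0,1]\beta$. If $A=E_{a,\mu}$, then moreover $|\alpha|<|x|+ke$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) As $\sigma_i(\rho_l)=i(l-i)/2$, the definition of $\Lambda_l$ says that $\lambda+\rho_k$ and $x'$ are balanced. For $x=(\bar x,x')$ we have $\sigma_i(x)=\max(\sigma_{i-1}(x'),\sigma_i(x'))$. This suffices, because $\eta(i,j)$ is positive for $i,j\geq1$ and nondecreasing in each argument.

(b) By the Koszul resolution of $\widetilde N\subset\bbP(U)\times N$, the fiber $E_{a,\mu}|_0$ is built from the cohomology of $L^{-a}\otimes\bbS^\mu(U/L)^\vee\otimes\bigwedge^\bullet(N/N(L))^\vee$ on $\bbP(U)$. On the full flag variety of $U$, this is computed by line bundles of weights
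\[
(a,\mu)+\sum_{\beta\in B'}\beta,\qquad B'\subset B\setminus\{d_1\epsilon_1,\dots,d_c\epsilon_1\}.
\]
The range of $a$ gives $(a,\mu)+\rho_k=x+z\sum_rd_r\epsilon_1$ with $0\le z<1$. Both claims follow from the Borel--Weil--Bott theorem, since $B$ is invariant under permutations. For $T_\lambda|_0=\bbS^\lambda U^\vee\otimes\bigwedge^\bullet N^\vee$, use in the same way the weights $\lambda+\sum_{B'}\beta$ with $B'\subset B$.
\end{proof}

\section{Weight estimates and the Borel--Weil--Bott theorem}\label{sec:weights}

For equivariant complexes $A,A'$ on $N$, let $H_\nu$ be the multiplicity complex of $\bbS^\nu U^\vee$ in $R\Hom_N(A,A')$. Then
\begin{equation}\label{eq:hom}
R\Hom_Y(A,A')=\bigoplus_\nu H_\nu\otimes R\Gamma(\Gr(k,V),\bbS^\nu\cU^\vee).
\end{equation}
Say that a dominant weight $\nu$ has \emph{type $i$}, where $0\le i\le k$ and $j=k-i$, if
\begin{equation}\label{eq:type}
\nu_1,\dots,\nu_i\ge-j,\qquad \nu_{i+1},\dots,\nu_k\le i-n .
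\end{equation}
By the Borel--Weil--Bott theorem, $\bbS^\nu\cU^\vee$ is acyclic unless $\nu$ has some type. For type $k$, its cohomology is $\bbS^\nu V^\vee$ in degree zero.

\begin{proposition}\label{prop:key}
Let $A,A'$ be standard objects with positions $x,y$, and suppose that $t=\bar x-\bar y$ lies in $[0,m)$. If $t>0$, then $R\Hom_Y(A,A')=0$. If $t=0$, then:
\begin{enumerate}[(a)]
\item $R\Hom_Y(T_\lambda,T_{\lambda'})$ is $\bbC$ for $\lambda=\lambda'$ and zero otherwise;
\item $R\Hom_Y(T_\lambda,E_{a',\mu'})=0$;
\item $R\Hom_Y(E_{a,\mu},E_{a',\mu'})=0$ for $\mu\ne\mu'$, while for $\mu=\mu'$ the functor $\Psi_\mu$ identifies it with $R\Hom_{Y_1}(\cO(a),\cO(a'))$.
\end{enumerate}
\end{proposition}

We begin with the numerical input. For $i+j=l$ and $0<\theta<1$, consider the functional
\[
\xi=(\underbrace{\theta,\dots,\theta}_i,\underbrace{\theta-1,\dots,\theta-1}_j)
\]
on $\bbR^l$. We have $\xi(\rho_l)=ij/2$. The largest and smallest values of $\xi$ on the permutations of $x$ are $\bar x|\xi|+\sigma_i(x)$ and $\bar x|\xi|-\sigma_j(x)$. Applying $\xi$ to any fixed $l$ coordinates of the $\beta\in B$, we get
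\begin{equation}\label{eq:neg}
\sum_{\beta\in B}\xi(\beta)_-=(1-\theta)je-\gamma_\theta(i,j).
\end{equation}
For $x,y\in\bbR^l$ and $t=\bar x-\bar y$, put
\[
\delta_\theta^{i,j}(x,y)=\theta it+(1-\theta)j(m-t)+\gamma_\theta(i,j)-\sigma_j(x)-\sigma_i(y).
\]

\begin{lemma}\label{lem:num}
Let $x,y$ be balanced and $0\le t<m$. If $j=t=0$, then $\delta^{i,j}_\theta(x,y)=0$. Otherwise $\delta_\theta^{i,j}(x,y)>0$ for some $\theta\in(0,1)$.
\end{lemma}
\begin{proof}
For $i=0$ the expression is $(1-\theta)j(m-t)$, and for $j=0$ it is $\theta it$. For $i,j>0$, take $\theta$ attaining the maximum in the definition of $\eta(i,j)$; it lies in $(0,1)$. The first three terms then add up to at least $\eta(i,j)=\eta(j,i)$, which exceeds $\sigma_j(x)+\sigma_i(y)$.
\end{proof}

We will use the following fact twice. Let $P$ be a connected linear algebraic group. Let $\xi$ be a real cocharacter which is central in a Levi factor and has positive weights on the Lie algebra of the unipotent radical. If a representation of $P$ has only nonpositive $\xi$-weights, its derived $P$-invariants are the Levi invariants in its weight zero part. This is immediate from the Chevalley--Eilenberg complex. In particular, the derived invariants vanish if all $\xi$-weights are negative.

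\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\nu$ have type $i$, put $j=k-i$, and let $C=\sHom_N(A,A')$. Choose $\theta$ as in Lemma \ref{lem:num}, arbitrarily if $j=t=0$, and let $\xi$ be the corresponding functional on $\bbR^k$.

\smallskip\noindent\emph{Step 1: two strata.}
Let $u_1,\dots,u_k$ be the basis of $U$ with weights $-\epsilon_1,\dots,-\epsilon_k$. Let $P\subset G$ be the stabilizer of $U'=\langle u_{i+1},\dots,u_k\rangle$; its Lie algebra is the part of $\mathfrak{gl}(U)$ of nonnegative $\xi$-weight. Let $I_\nu\subset\bbS^\nu U^\vee$ be the part of top $\xi$-weight, an irreducible representation of $\GL_i\times\GL_j$. By the Borel--Weil theorem,
\[
H_\nu=R\Gamma([N/P],C\otimes I_\nu^\vee).
\]
Let $N'\subset N$ be the $P$-stable subspace cut out by the coordinates whose weights satisfy $\xi(\beta)>0$. Cohomology with supports in $N'$ and cohomology of $N\setminus N'$ give a triangle
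\[
H_\nu^{\rm cl}\to H_\nu\to H_\nu^{\rm op}.
\]

\smallskip\noindent\emph{Step 2: the closed stratum.}
The center of $G$ grades $\bbC[N]$ positively, so $C$ has a finite equivariant free resolution with generators $(A|_0)^\vee\otimes A'|_0$. By Lemma \ref{lem:fiber}(b), the $\xi$-weights of these generators are at most
\[
\sigma_j(x)+\sigma_i(y)-t|\xi|-ij+\sum_\beta\xi(\beta)_++\sum_\beta\xi(\beta)_- .
\]
The $\xi$-weights of $R\Gamma_{N'}(N,\cO)$ are at most $-\sum_\beta\xi(\beta)_+$. By \eqref{eq:type}, the $\xi$-weight of $I_\nu$ is at least $(1-\theta)jn-ij$. Combining these bounds with \eqref{eq:neg}, all $\xi$-weights of $R\Gamma_{N'}(N,C)\otimes I_\nu^\vee$ are at most $-\delta^{i,j}_\theta(x,y)$. So $H_\nu^{\rm cl}=0$ unless $j=t=0$.

If $j=t=0$ and $A'=E_{a',\mu'}$, the last assertion of Lemma \ref{lem:fiber}(b) makes the bound strict. Hence $H_\nu^{\rm cl}=0$ in that case too.

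\smallskip\noindent\emph{Step 3: the open stratum.}
We have $H_\nu^{\rm op}=0$ if $i=0$, since then $N'=N$, or if one of the objects is a $T_\lambda$. So let $i\ge1$, $A=E_{a,\mu}$ and $A'=E_{a',\mu'}$.

A nonzero $p\in N(L)$ lies in $N'$ exactly when $L\subset U'$. Indeed, if $L\not\subset U'$, then $p$ has a nonzero coefficient at some $u_b^{d_r}$ with $b\le i$. On $N\setminus N'$ both objects are therefore pushforwards of vector bundles on the smooth closed subvariety
\[
\{(L,p):L\not\subset U',\ p\ne0\}=P\times^{P_1}(N(L_1)\setminus0).
\]
Here $L_1=\langle u_1\rangle$ and $P_1\subset P$ is its stabilizer. The normal bundle $\cN$ of this subvariety fits in an exact sequence $0\to T_{\bbP(U)}\to N/N(L)\to\cN\to0$. Filtering $C$ by its cohomology sheaves, we see that $H_\nu^{\rm op}$ is built from the derived $P_1$-invariants of
\begin{equation}\label{eq:open}
R\Gamma\Bigl(N(L_1)\setminus0,\ L_1^{a-a'}\otimes\Hom\bigl(\bbS^\mu(U/L_1)^\vee,\bbS^{\mu'}(U/L_1)^\vee\bigr)\otimes{\textstyle\bigwedge^b}\cN\otimes I_\nu^\vee\Bigr)[-b].
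\end{equation}

Put $i'=i-1$. Choose $\theta'$ by applying Lemma \ref{lem:num} to $x',y'$ and $(i',j)$. Let $\xi'$ be the corresponding functional on the last $k-1$ coordinates. As a cocharacter, $\xi'$ acts trivially on $L_1$ and $N(L_1)$. It is central in the Levi factor $\Gm\times\GL_{i'}\times\GL_j$ of $P_1$. The roots of the unipotent radical of $P_1$ are the $\epsilon_q-\epsilon_{q'}$ with $2\le q\le i$ and either $q'=1$ or $q'>i$, and $\xi'$ is positive on them.

The $\xi'$-weights of the last three factors in \eqref{eq:open} are at most
\[
\sigma_j(x')+\sigma_{i'}(y')-t|\xi'|-i'j,\qquad
\sum_\beta\xi'(\beta)_--(1-\theta')j,\qquad
i'j-(1-\theta')j(n-1),
\]
respectively. The second bound is the sum of the positive weights of $N$ minus those of $T_{\bbP(U)}$. The third holds because every weight of $I_\nu$ satisfies \eqref{eq:type}. By \eqref{eq:neg}, the three bounds add up to $-\delta^{i',j}_{\theta'}(x',y')$. So $H_\nu^{\rm op}=0$ unless $j=t=0$.

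\smallskip\noindent\emph{Step 4: equal slopes.}
Steps 2 and 3 prove the case $t>0$ and part (b). They also show that for $t=0$ only weights $\nu$ with nonnegative entries contribute to \eqref{eq:hom}.

In (a), $R\Hom_N(T_\lambda,T_{\lambda'})=\bigoplus_b\Hom(\bbS^\lambda U^\vee,\bbS^{\lambda'}U^\vee)\otimes\bigwedge^bN[-b]$ with $|\lambda|=|\lambda'|$. Only $b=0$ and $\nu=0$ can contribute, and Schur's lemma gives the claim.

In (c) we have $H_\nu=H_\nu^{\rm op}$, and only the part of \eqref{eq:open} of $\xi'$-weight zero matters. This forces $b=0$ and $\nu=(\nu_1,0,\dots,0)$. Taking $\GL_{k-1}$-invariants then forces $\mu=\mu'$. Write $\bbC[p]$ for the coordinate ring of $N(L_1)$, with $\deg p_r=d_r$. Then $H_\nu$ is the part of degree $\nu_1+a-a'$ in $R\Gamma(N(L_1)\setminus0,\cO)$. This degree exceeds $-d$, so the local cohomology at the origin does not contribute. Hence
\[
R\Hom_Y(E_{a,\mu},E_{a',\mu})=\bigoplus_{\nu_1\ge0}\Sym^{\nu_1}V^\vee\otimes\bbC[p]_{\nu_1+a-a'} .
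\]
Since $a'-a>-n$, the right side also computes $R\Hom_{Y_1}(\cO(a),\cO(a'))$. The map induced by $\Psi_\mu$ is injective, as one sees away from the zero section, where $\tilde g$ is a closed embedding. It preserves the $\Gm$-weight spaces, which have the same finite dimension on both sides. So it is an isomorphism.
\end{proof}

\begin{remark}
The proof still works if the inequalities defining $\Lambda_k$ or $\Lambda_{k-1}$ hold only weakly for one of the two objects, because Lemma \ref{lem:num} needs strictness for only one of $x$ and $y$.
\end{remark}

\section{Proofs of Theorems \ref{thm:embed} and \ref{thm:lef}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:lef}]
By Proposition \ref{prop:key}, the functors $-\otimes T_\lambda$ on $\sD(S)$ and $\Psi_\mu$ on $\cG_{w_\mu}$ are fully faithful, and their images are semiorthogonal in the stated order. They have both adjoints, using Lemma \ref{lem:window} for the second. By Lemma \ref{lem:mf} these properties persist after applying $\MF$, which yields the functors in the theorem.

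Each bounded interval of slopes contains finitely many $\lambda$ and $\mu$. Tensoring by $\cO(1)$ adds $(1,\dots,1)$ to $\lambda$ or $\mu$. This preserves $\Lambda_k$ and $\Lambda_{k-1}$ and raises slopes by one, so the sequence has the form $\cA,\dots,\cA(m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
We first check that $0\in\Lambda_{k-1}$, that is, $\eta(i,j)>ij$ whenever $i,j\ge1$ and $i+j=k-1$.

Suppose that $X$ is not a quadric fibration. Then $B$ contains at least $2ij$ monomials involving one of the first $i$ variables and one of the next $j$. If some $d_r\ge3$, take $z_a^{d_r-1}z_b$ and $z_az_b^{d_r-1}$. Otherwise take $z_az_b$ for two different values of $r$. With $\theta=\frac12$ we get $\eta(i,j)\ge m/2+ij$.

For a quadric fibration, $\theta=j/(i+j)$ gives
\[
\eta(i,j)-ij\ \ge\ \frac{ij}{i+j}\bigl(m-\max(i,j)\bigr).
\]
This is positive, because $m=n-k-1\ge k-1$.

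By Theorem \ref{thm:lef}, $g_*f^*$ is therefore fully faithful on $\Ku(X)(w_0)$, where $-k<w_0<0$, and $\cK_0(1),\dots,\cK_0(m)$ are admissible and semiorthogonal. Left mutation through $\Db(S)(a)$ is an equivalence $\Ku(X)(a+1)\to\Ku(X)(a)$. For $-k<a<0$, the functor $g_*f^*$ kills $\Db(S)(a)$, since $g$ is a $\bbP^{k-1}$-bundle. Thus $\Phi$ is the composite of an equivalence $\Ku(X)\to\Ku(X)(w_0)$ with $\Phi_0$, and $\cK=\cK_0$.
\end{proof}

\begin{proposition}\label{prop:count}
Fix $k$ and the multidegree, and let $n\to\infty$. The sequence of Theorem \ref{thm:lef} has $n^k/k!+O(n^{k-1})$ components $\cT_\lambda$ and $n^{k-1}/(k-1)!+O(n^{k-2})$ components $\cK_\mu$. For a smooth quadric over a point, $K_0(\cR)$ has rank $O(n^{k-1})$.
\end{proposition}
\begin{proof}
For $i+j=l$ we have $\eta(i,j)=mij/l+O(1)$. Up to bounded displacements of the facets, the conditions defining $\Lambda_l$ therefore say that $\lambda-(\bar\lambda,\dots,\bar\lambda)$ lies in $\frac ml\Pi$, where $\Pi$ is the convex hull of the permutations of $\rho_l$. The permutohedron $\Pi$ has lattice volume $l^{l-2}$. So each of the $lm$ values of $|\lambda|$ contributes $(m/l)^{l-1}l^{l-2}/l!+O(m^{l-2})$ dominant weights. Take $l=k$ and $l=k-1$. The last claim follows because $K_0(\OGr(k,n))$ has rank $2^k\binom{\lfloor n/2\rfloor}{k}$.
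\end{proof}

\section{Residual categories: lines on quadric fibrations}\label{sec:res}

From now on $X=\cQ$, $k=2$ and $m=n-3$. Put $h=\lfloor n/2\rfloor$ and $h'=n-1-h$, so that $h'\in\{h-1,h\}$.

\subsection{A full decomposition}
On $\bbP(U)$, write $\cO(a,t)=L^{-a}\otimes(U/L)^{-t}$, and consider the vector bundles
\[
0\subset L^2\subset L\cdot U\subset\Sym^2U.
\]
Pulling $\cO(a,t)$ back to their total spaces and pushing forward to $N$ gives objects $T_{a,t}$, $E_{a,t}$, $M_{a,t}$ and $\Sigma_{a,t}$ respectively. We use the same names on $Y$. Each total space is a divisor in the next, so there are triangles
\begin{equation}\label{eq:tri}
\Sigma_{a,t+2}\to\Sigma_{a,t}\to M_{a,t},\qquad
M_{a+1,t+1}\to M_{a,t}\to E_{a,t},\qquad
E_{a+2,t}\to E_{a,t}\to T_{a,t}.
\end{equation}
The cohomology of line bundles on $\bbP^1$ gives
\begin{equation}\label{eq:refl}
\Sigma_{a,t}=\bbS^{(a,t)}U^\vee\otimes\cO\ \ (a\ge t),\qquad \Sigma_{t-1,t}=0,\qquad \Sigma_{a,t}=\Sigma_{t-1,a+1}[-1]\ \ (a\le t-2).
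\end{equation}

Set $h_t=h'$ for $t<h-1$ and $h_t=h$ for $t\ge h-1$. Let $\cB_t\subset\sD(Y)$ be generated by the $E_{t+r,t}$ with $0\le r\le h_t$. Let $\cM\subset\sD(Y)$ be generated by the $M_{m+r,m}$ with $0\le r\le h$.

\begin{lemma}\label{lem:ME}
Let $0\le r,r'\le h$.
\begin{enumerate}[(a)]
\item If $\bbS^\nu U^\vee$ occurs in $R\Hom_N(M_{r,0},E_{r',0})$, then $\nu_1\ge-2$ and $\nu_2\le0$.
\item For $1\le\ell\le m$ we have $R\Hom_Y(M_{r+\ell,\ell},E_{r',0})=0$, unless $r=r'=\ell+1=n/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:tri} and \eqref{eq:refl}, $M_{r,0}$ has a free resolution whose generators have highest weight $(r,0)$, together with $(r,2)$ if $r\ge2$, or $(1,1)$ if $r=0$. Also $R\Gamma(N,E_{r',0})$ is a sum of symmetric powers of $U^\vee$. Pieri's rule gives (a).

In (b), we must show that $\nu-(\ell,\ell)$ has no type, for $\nu$ as in (a). Types $0$ and $2$ are excluded by (a). Type $1$ means
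\begin{equation}\label{eq:t1}
\nu_1\ge\ell-1\ge0,\qquad \nu_2\le\ell+1-n\le-2 .
\end{equation}
For $r\le1$, Pieri's rule gives $\nu_2\ge-1$, so assume $r\ge2$.

The map $\Sigma_{r,2}\to\Sigma_{r,0}$ is multiplication by the binary quadratic form $p$. On $\widetilde N$ it is the fiber coordinate times the inclusion of the subbundle $(U/L)^{-2}\cdot\Sym^{r-2}U^\vee\subset\Sym^rU^\vee$. Hence $\tilde g^*M_{r,0}$ is filtered by the sheaves $\cO_{\widetilde N}(r-b,b)$ for $b=0,1$, and the sheaves $\cO_{\bbP(U)}(r-b,b)$ on the zero section for $2\le b\le r$.

By adjunction, $R\Hom_N(M_{r,0},E_{r',0})$ is thus built from complexes $R\Gamma(\bbP(U),\cO(a,-b))$ in which either $b\in\{0,1\}$, or $2\le b\le r$ and $a=r'-r+b-2$. Such a complex is zero or has highest weight $(a,-b)$ or $(-b-1,a+1)$. So \eqref{eq:t1} forces $\nu=(r'-r+b-2,-b)$, and
\[
n-2\le\nu_1-\nu_2\le r+r'-2\le n-2.
\]
Equality throughout gives $r=r'=b=n/2$ and $\ell=n/2-1$.
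\end{proof}

\begin{proposition}\label{prop:full}
There is a semiorthogonal decomposition $\sD(Y)=\langle\cB_0,\dots,\cB_{m-1},\cM\rangle$. The sequence \eqref{eq:shah} is semiorthogonal with admissible terms, and its right orthogonal is $S$-linearly equivalent to $\MF(\cM)$.
\end{proposition}
\begin{proof}
\emph{Semiorthogonality.} We apply Lemma \ref{lem:ME}(b). Its exception arises only for $n=2h$, when $m=2h-3$. For morphisms from $\cM$ to $\cB_t$ we have $\ell=m-t$. The exception would need $t=h-2$, but then $h_t<h$. For morphisms from $\cB_t$ to $\cB_{t'}$ with $t>t'$, the second triangle in \eqref{eq:tri} leads to $\ell=t-t'$ and $\ell=t-t'+1$. The exception would need $h-1\le t'<t\le2h-4$, but then $\ell\le h-2$.

\emph{Generation.} Let $\cC$ be generated by $\cB_0,\dots,\cB_{m-1},\cM$. The second triangle and descending induction on $t$ give $M_{t+r,t}\in\cC$ for $0\le t\le m$ and $0\le r\le h_t$. We have $M_{t,t}=\Sigma_{t,t}\oplus\Sigma_{t+1,t+1}$ and $M_{t+1,t}=\Sigma_{t+1,t}$. The first triangle and induction on $a-t$ then give
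\begin{equation}\label{eq:narrow}
\Sigma_{a,t}\in\cC\qquad\text{for }0\le t\le a\le n-2\text{ and }a-t\le h' .
\end{equation}

By the exact Koszul complex on $\bbP(\cE)$, if $M_{a,t}\in\cC$ for a fixed $t$ and $n$ consecutive values of $a$, then this holds for all $a$. The same is true for $\Sigma_{a,t}$. We use this twice.
\begin{itemize}
\item Let $h-1\le t\le m$. Then $M_{a,t}\in\cC$ for $t-h'\le a\le t+h$. For $a\ge t$ this was shown above, and for $a<t$ it follows from the first triangle, \eqref{eq:refl} and \eqref{eq:narrow}. So $M_{a,t}\in\cC$ for all $a$.
\item Let $t\in\{h-1,h\}$. Then $\Sigma_{a,t}\in\cC$ for $-1\le a\le n-2$, by \eqref{eq:refl} and \eqref{eq:narrow}. So $\Sigma_{a,t}\in\cC$ for all $a$.
\end{itemize}
The first triangle now gives $\Sigma_{a,t}\in\cC$ for all $a$ and $h-1\le t\le n-1$.

Let $0\le t\le a\le n-2$. If $a\ge h-2$, then $\Sigma_{a,t}=\Sigma_{t-1,a+1}[1]\in\cC$. Otherwise \eqref{eq:narrow} applies. Thus $\cC$ contains the pullback of Kapranov's full collection on $\Gr(2,\cE)$ \cite{Ka}, and $\cC=\sD(Y)$.

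\emph{Comparison with \eqref{eq:shah}.} Since $T_{t-1,t}=0$, the third triangle shows that
\[
\cB_t=\langle\Psi_t(\cG_{t-1}),T_{t,t},\dots,T_{t+h_t-2,t}\rangle ,
\]
and $\MF$ takes the first term to $\cK(t)$. Here $\Lambda_1=\bbZ$ and $\Lambda_2=\{\lambda:0\le\lambda_1-\lambda_2<n/2-2\}$. By Proposition \ref{prop:key} and the remark after it, these terms are semiorthogonal.

They are also admissible. The only one not covered by Proposition \ref{prop:key} is a twist of $T_{h-2,0}$ with $n=2h$, which occurs only when $h\ge3$. The constituents of its endomorphism complex on $N$ have $\nu_2\ge-h-1>1-n$. So types $0$ and $1$ do not occur, and Step 4 of that proof applies.

The map $Y\to\bbA$ is projective, with relative dualizing complex $\cO(-m)$ up to a shift and a twist from $\fB$. So the first term of a linear decomposition may be moved to the end and twisted by $\cO(m)$. For odd $n$, move $\Psi_0(\cG_{-1})$. For even $n$, move $\cB_0,\dots,\cB_{h-3}$ and $\Psi_{h-2}(\cG_{h-3})$, and then twist everything by $\cO(2-h)$. Finally mutate $\cM$ to the far left and apply $\MF$. The result is \eqref{eq:shah}, preceded by a category equivalent to $\MF(\cM)$.
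\end{proof}

\subsection{Passing to a double cover}
Let $\mathfrak Y$ be the stack over $S$ of triples $(U,v,p)$, where $U$ has rank two, $v:U\to\cE$ is any map, and $p\in\Sym^2U\otimes\cL$. It maps to $\bbA$. It contains $Y$ as the open substack where $v$ is injective. Let $Y^\circ$ be the open substack where $p$ is nondegenerate.

\begin{lemma}\label{lem:phase}
On the subcategory of $\sD(\mathfrak Y)$ generated by the $M_{m+r,m}$ with $0\le r\le h$, the restrictions to $Y$ and to $Y^\circ$ are fully faithful.
\end{lemma}
\begin{proof}
We may twist by $\cO(-m)$ and take $S$ to be a point. By the Cauchy formula, $R\Hom_{\mathfrak Y}$ is the part of \eqref{eq:hom} of type $2$. The weights of $R\Gamma(N,M_{r',0})$ have nonnegative entries. So the constituents of $R\Hom_N(M_{r,0},M_{r',0})$ have $\nu_2\ge-h>1-n$, which excludes types $0$ and $1$. This settles $Y$.

A point $p\in L\cdot U$ is degenerate exactly when it lies in $L^2$. Hence the pushforward of $M_{r',0}|_{Y^\circ}$ to $\mathfrak Y$ is $\varinjlim_\ell M_{r'-\ell,-\ell}$. The successive cones in this colimit are the $E_{r'-\ell,-\ell}$ with $\ell\ge1$. By Lemma \ref{lem:ME}(a), they receive no morphisms from $M_{r,0}$ on $\mathfrak Y$.
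\end{proof}

We may thus regard $\cM$ as a subcategory of $\sD(Y^\circ)$. Over $Y^\circ$, the choice of $L$ with $p\in L\cdot U$ defines an \'etale double cover $\pi:Z\to Y^\circ$, on which $U=L_1\oplus L_2$ and $p$ generates $L_1L_2\cL$. So $[Z/\Gm]$ is the stack of pairs of line bundles with maps $v_i:L_i\to\cE$, and
\[
\chi=(L_1L_2\cL)^{-1},\qquad W=Q(v_1,v_2).
\]
The covering involution $\iota$ exchanges the indices.

Let $\cV\subset\sD(Z)$ be generated by the $L_1^a$ with $-h\le a\le h$. It is stable under $\iota$, because $L_1L_2$ comes from $\fB$. Up to twists from $\fB$, we have $M_{m+r,m}=\pi_*L_1^{-r}=\pi_*L_1^r$. Therefore $\pi_*$ and $\pi^*$ induce biadjoint functors between $\MF(\cV)$ and $\MF(\cM)$. We have $\pi^*\pi_*=\mathrm{id}\oplus\iota^*$, and the identity is a summand of $\pi_*\pi^*$. Consequently
\begin{equation}\label{eq:equiv}
\MF(\cM)\simeq\MF(\cV)^{\bbZ/2}.
\end{equation}

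\begin{proof}[Proof of Theorem \ref{thm:res}(a)]
The open substack $Z^+=\{v_1\ne0\}$ is the total space of $\cO(-1)\otimes\cE\otimes\cL$ over $\bbP(\cE)$. So $\MF(Z^+)\simeq\Db(\Gamma)$ by Theorem \ref{thm:koszul}. The subcategory generated by any $n$ consecutive powers of $L_1$ restricts by an equivalence to $\sD(Z^+)$. Indeed, $\cO(a)$ has no higher cohomology on $\bbP^{n-1}$ for $a>-n$, and Beilinson's theorem gives generation. For odd $n$ we obtain $\MF(\cV)\simeq\Db(\Gamma)$.

For even $n$, put $\Theta_i=\cO_{\{v_i=0\}}\otimes L_i^{-h}$. Its Koszul resolution involves $L_i^{-h},\dots,L_i^h$, with the extreme powers occurring once each. Functions on $\{v_1=0\}$ involve only nonnegative powers of $L_2$. It follows that there are no morphisms from $\Theta_1$ to twists of $L_1^a$ for $a<h$, and that $-\otimes\Theta_1$ embeds $\sD(S)$. Hence $\cV=\langle\cV',\Theta_1\rangle$, where $\cV'$ is generated by the $L_1^a$ with $-h\le a<h$. This gives
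\begin{equation}\label{eq:Veven}
\MF(\cV)=\langle\MF(\cV'),\Db(S)\otimes\Theta_1\rangle,\qquad\MF(\cV')\simeq\Db(\Gamma).
\end{equation}
Now use Proposition \ref{prop:full} and \eqref{eq:equiv}.
\end{proof}

All our constructions are equivariant. They therefore apply over the universal base
\[
S_{\rm u}=[(\Sym^2V^\vee\setminus0)/(\GL(V)\times\Gm)],
\]
over which the total space $F$ is smooth. Let $S'\subset S_{\rm u}$ be the open substack of forms of corank at most $1$. Over $S'$, the locus $\Delta$ is a smooth divisor and $\Gamma\to\Delta$ is an isomorphism. Write $\cR_S$ for the residual category of \eqref{eq:shah} over a base $S$, and $\sHom_S=\tau_*\sHom$.

\begin{lemma}\label{lem:morita}
Let $\Theta\in\cR_{S'}$. Suppose that $\sHom_{S'}(\Theta,\Theta)$ is the structure sheaf of a smooth stack $T$ finite over $S'$, and that $\sHom_{S'}(\Theta,A)\ne0$ for every nonzero $A\in\cR_{S'}$. Then $\cR_S\simeq\Db(T\times_{S'}S)$ for every quadric fibration over $S$ whose fibers have corank at most $1$.
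\end{lemma}
\begin{proof}
The functor $\on{Perf}(T)\to\cR_{S'}$ defined by $\Theta$ is fully faithful. Since $T$ is smooth, it has the right adjoint $\sHom_{S'}(\Theta,-)$. This adjoint is conservative, so the functor is an equivalence.

Linear decompositions and equivalences of categories of perfect complexes are stable under base change \cite{Ku11,Pe}. Hence over $S$ the pullback of $\Theta$ generates the perfect residual category, and $\sHom_S(\Theta,-)$ identifies the quasi-coherent residual category with $\mathrm D_{\rm qc}(T\times_{S'}S)$.

It remains to match bounded coherent objects. A quasi-coherent complex $A$ on $F$ is bounded coherent if and only if $\sHom_S(E,A)$ is so for every perfect $E$; to see this, push forward to $\Gr(2,\cE)$ and use Kapranov's collection. For $A$ in the residual category, we may replace $E$ by its residual projection. So it is enough to test on $E=\Theta$.
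\end{proof}

\subsection{Odd-dimensional case}
\begin{proof}[Proof of Theorem \ref{thm:res}(b)]
Work over $S'$, where $\MF(\cV)=\Db(\Delta)$, and put $\Theta=\pi_*\cO_\Delta$. The perfect complex $J=\iota^*\cO_\Delta$ has endomorphism complex $\cO_\Delta$, so it is a shifted line bundle. The shift is zero because $\iota^2=\mathrm{id}$. Hence
\[
\sHom_{S'}(\Theta,\Theta)=\cO_\Delta\oplus J
\]
is a $\bbZ/2$-graded algebra. A local generator of $J$ is an isomorphism $\cO_\Delta\to\iota^*\cO_\Delta$, so its square is a unit. The algebra therefore defines an \'etale double cover of $\Delta$.

Finally, $\sHom_{S'}(\Theta,A)$ is the pushforward of $\pi^*A\in\Db(\Delta)$, which vanishes only for $A=0$. Apply Lemma \ref{lem:morita}.
\end{proof}

\subsection{Even-dimensional case}
\begin{proof}[Proof of Theorem \ref{thm:res}(c)]
Put $\Theta=\pi_*\Theta_1$. The loci $\{v_1=0\}$ and $\{v_2=0\}$ meet transversally, so in $\MF(\cV)$ we have
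\[
J:=\sHom_S(\Theta_1,\Theta_2)=\det\cE\otimes L_1^{-n}\otimes L_1^hL_2^{-h}[-n]=\det\cE\otimes\cL^h\otimes\chi^h[-n]=\det\cE\otimes\cL^h .
\]
The last equality uses Lemma \ref{lem:mf}. Thus $\sHom_S(\Theta,\Theta)=\cO_S\oplus J$. Its product $J^2\to\cO_S$ is the composite of the evaluation map $\phi:J\otimes\Theta_1\to\Theta_2$ with $\iota^*\phi$. By \eqref{eq:Veven}, the cone of $\phi$ lies in $\Db(\Gamma)$.

\emph{Corank at most one.} Work over $S'$. Away from $\Delta$ the map $\phi$ is invertible, so the product $J^2\to\cO$ does not vanish there. The nondegenerate forms make up one orbit, so this product is a nonzero constant multiple of $\det Q$. Hence $\sHom_{S'}(\Theta,\Theta)\simeq\cZ(\cl_0)$, whose spectrum is smooth.

It also follows that $\phi$ is not invertible near any point of $\Delta$. So its cone is a perfect complex on $\Gamma\simeq\Delta$ with full support. Suppose that $\sHom_{S'}(\Theta,A)=0$. Then $\pi^*A$ is right orthogonal to $\Theta_1$ and $\Theta_2$. It therefore lies in $\Db(\Delta)$ and is right orthogonal to the cone of $\phi$. This forces $\pi^*A=0$, and so $A=0$. Lemma \ref{lem:morita} gives the equivalence.

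\emph{Higher corank.} Suppose that for some $s\in S$ the kernel of $Q_s$ contains a two-dimensional subspace $K$. On the fiber of $Z$ over $s$, consider the sheaf
\[
A=\cO_{\{v_1(L_1)\subset K\}}\otimes L_1^{1-h}.
\]
It is killed by $W$. Its Koszul resolution involves only the $L_1^a$ with $-h<a<h$. So both $A$ and $\iota^*A$ lie in $\MF(\cV')$, and $\sHom_S(\Theta,\pi_*A)=0$.

In $\Db(\Gamma)$, the object $A$ corresponds to a line bundle on $\bbP(K)\subset\Gamma$. Hence $\pi_*A$ is nonzero on every neighborhood of $s$, and so is $\Theta$. Such a pair of objects cannot exist in $\Db(S,\cZ(\cl_0))$. Indeed, the stalk of $\cZ(\cl_0)$ at $s$ is a local ring, and over a noetherian local ring $R\Hom$ between two nonzero bounded coherent complexes is nonzero.
\end{proof}

\begin{remark}
The conjecture in \cite{Sh} also asks that the kernel extend the bundle $\bigwedge^{h-2}(\cU^\perp/\cU)$, which is used for smooth fibrations in \cite[Proposition 8.3]{Sh}. Our kernel does so after a normalization. Over the nondegenerate part of $S_{\rm u}$, that bundle lies in the residual category and has an endomorphism algebra of rank two. It therefore corresponds to a shifted line bundle on the discriminant cover. This cover is the classifying stack of the connected orthogonal similitude group, whose characters are the powers of the similitude character. So away from $\Delta$, the two kernels differ only by a shift and a power of $\cL$.
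\end{remark}

\end{document}
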